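# Pfaffian Parities Revisited: A Self-Contained Algorithm for Counting Minimum-Weight Parity Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matoya and Oki (2019) showed that the minimum-weight parity bases of a $2r\times 2n$ Pfaffian parity can be counted, modulo the characteristic, in deterministic $O(n^3r)$ time. Their proof rests on the internal structure of the Iwata–Kobayashi algorithm for weighted linear matroid parity and on Murota's combinatorial relaxation. This paper proves the same theorem from elementary properties of Pfaffians. We break ties in the weights and run a blossom algorithm while applying row and column operations to one skew-symmetric matrix. The tie-breaking makes every matching that the algorithm relies on unique, so no cancellation has to be analyzed. The algorithm also solves the weighted linear matroid parity problem within the same time.

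**Keywords:** linear matroid parity, Pfaffian, blossom algorithm, counting algorithm

## 1 Introduction

Let $A$ be a $2r\times 2n$ matrix over a field $\mathbb K$ whose columns are grouped into pairs, called *lines*, and let $L$ be the set of lines. A set $B\subseteq L$ of $r$ lines is a *parity base* if the submatrix $A[B]$ formed by its columns is nonsingular. Extending Webb's Pfaffian pairs [11], Matoya–Oki [7] call $(A,L)$ a *Pfaffian parity* if $\det A[B]$ is the same for all parity bases. One Pfaffian then counts the parity bases. Spanning trees, arborescences and perfect matchings of Pfaffian graphs can all be counted in this way.

The deepest result of [7] counts the parity bases of minimum weight. Its proof runs the weighted linear matroid parity algorithm of Iwata–Kobayashi [6], and uses both an auxiliary matrix of that algorithm and a claim from inside its optimality proof. It then solves a weighted matching problem and applies Murota's upper-tightness test [8]. The derivation is short, but it inherits Sections 3–11 of [6]. Pap [10] obtained another optimization algorithm by a different approach. We have not seen a full account of it, and we know of no other proof of the counting theorem.

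In this paper, we give one direct argument that replaces this whole chain. It invokes no algorithm for matching or matroid parity, weighted or unweighted.

### 1.1 Structural Results

The obstacle to running a matching algorithm on a Pfaffian is that two matchings on the same vertices may cancel. Gabow–Stallmann [3] and Iwata–Kobayashi [6] control this through the order of the search; see the discussion by Hamada–Iwata [5].

We control it through the dual variables. After ties in the weights are broken, the vertices from which the search can proceed have distinct potentials. A tight edge joins opposite potentials, so each relevant vertex has only one possible partner. Closing a blossom creates at most one coincidence of potentials, and one matrix operation removes it (Lemma 3.3).

Several ingredients are borrowed:

- The primal-dual scheme is that of Edmonds [2], and the initial matrix is a variant of that of Geelen–Iwata [4].
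- The operation at a new blossom descends from the transforms of [3] and the tips and buds of [6], whose names we keep.
- Certifying optimality by a matching dual of a modified matrix comes from [6, 8], and our final counting step is in the spirit of [8].
- Lexicographic tie-breaking is classical. It is used for matchings in [1], for example.

What is new, as far as we know, is the normal form of Section 2.3 and the short analysis that it permits.

### 1.2 Algorithmic Results

We prove the two theorems of [7] on weighted parities. The faster bounds of [7] for unweighted instances and for Pfaffian pairs are not treated here.

**Theorem 1.1.** *For a $2r\times 2n$ Pfaffian parity $(A,L)$ over any field $\mathbb K$ and any weight $w\colon L\to\mathbb R$, the number of minimum-weight parity bases modulo $\operatorname{ch}(\mathbb K)$ is computable in deterministic $O(n^3r)$ time.*

As in [7], arithmetic in $\mathbb K$ and on real weights has unit cost. We only add, subtract, halve and compare weights. Our tie-breaking numbers, which have polynomial bit length, are treated as weights.

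**Theorem 1.2.** *For $\mathbb K=\mathbb Q$, that number is computable deterministically in time polynomial in the encoding length of $A$.*

### 1.3 Organization

Section 2 introduces networks, their normal form and four operations. Section 3 presents the algorithm and proves the theorems.

## 2 Networks and Their Normal Form

### 2.1 Preliminaries

We assume $1\le r\le n$, since the other cases are trivial. For a function $y$ and a set $Z$, we write $y(Z)=\sum_{v\in Z}y(v)$. Skew-symmetric matrices have zero diagonal, and $K[Z]$ denotes a principal submatrix of such a matrix $K$. We use the following standard facts (see [9, Section 7.3]).

- **(F1)** $\operatorname{Pf}K$ is a sum with one nonzero term for each perfect matching of the support graph of $K$.
- **(F2)** $\operatorname{Pf}TKT^\top=\det T\operatorname{Pf}K$. In particular, *adding a multiple of $d$ to $v$*, on rows and columns simultaneously, preserves $\operatorname{Pf}K[Z]$ whenever $d\in Z$.
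- **(F3)** If $K[D]$ is nonsingular and $K'$ is the Schur complement with respect to $D$, then $\operatorname{Pf}K[Z]=\pm\operatorname{Pf}K[D]\operatorname{Pf}K'[Z\setminus D]$ for $Z\supseteq D$. The sign depends only on the position of $D$ in $Z$. The matrix $K[D]^{-1}$ is skew-symmetric, with off-diagonal entries $\pm\operatorname{Pf}K[D\setminus\{d,d'\}]/\operatorname{Pf}K[D]$.

Gaussian elimination computes a Pfaffian in cubic time.

Number the lines $l_1,\dots,l_n$ and put $\tilde w(l_i)=(w(l_i),\,4\cdot3^i)\in\mathbb R^2$, where $\mathbb R^2$ is ordered lexicographically. By the uniqueness of ternary expansions, distinct subsets of $L$ have distinct $\tilde w$-weights, and
$$\tilde w(X)+\tilde w(Y)=\tilde w(X')+\tilde w(Y')\implies X\triangle Y=X'\triangle Y'.\tag{1}$$

### 2.2 Networks and Dual Solutions

A *network* is a skew-symmetric matrix $K$ on a vertex set $V$ that is partitioned into linearly ordered *cells*. There is one *pair* $\{l^0,l^1\}$ for each line $l$, and the other cells are singletons, called *dummies*. An *edge* $uv$ is a nonzero entry $K_{uv}$ with $u$ and $v$ in different cells.

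For $X\subseteq L$, let $V_X$ consist of all dummies, the $l^1$ with $l\in X$, and the $l^0$ with $l\notin X$. Two networks are *equivalent* if their values $\operatorname{Pf}K[V_X]$ agree up to a nonzero factor independent of $X$.

The *initial network* has a dummy $i$ for each row of $A$ and a dummy $b_l$ for each line. The entries $K_{il^1}$ and $K_{ib_l}$ form the two columns of $l$, and $K_{l^0b_l}=1$. There are no other edges. Put the rows first and place $b_l$ directly after the pair of $l$. For $l\notin X$, the vertex $l^0$ must be matched to $b_l$. Hence
$$\operatorname{Pf}K[V_X]=(-1)^r\det A[X]\ \text{ if }|X|=r,\qquad \operatorname{Pf}K[V_X]=0\ \text{ otherwise.}\tag{2}$$

A *dual solution* consists of a potential $y\colon V\to\mathbb R^2$, a laminar family of *blossoms*, and a value $q_H\ge0$ in $\mathbb R^2$ for each blossom $H$. A blossom $H$ is a union of an odd number $2k_H+1$ of cells. We require $y(l^1)-y(l^0)=\tilde w(l)$ for every line, and that every edge $uv$ has nonnegative *slack*
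$$y(u)+y(v)+\sum_{H\ni u,v}q_H .$$
An edge or a matching is *tight* if its slack is zero. A matching *saturates* $H$ if it has $k_H$ edges inside $H$. Put $\beta=-y(V_\varnothing)-\sum_Hk_Hq_H$.

**Lemma 2.1.** *If $M$ is a perfect matching of $V_X$, then $\tilde w(X)\ge\beta$. Equality holds if and only if $M$ is tight and saturates every blossom with $q_H>0$.*

*Proof.* The total slack of $M$ is $y(V_\varnothing)+\tilde w(X)+\sum_Hm_Hq_H$, where $m_H\le k_H$ counts the edges of $M$ inside $H$. ∎

### 2.3 Normal Form

A *group* is a pair or a blossom, and $L(H)$ is the set of lines in a group $H$. A *near-matching* of $H$ at $u\in H$ is a tight matching inside $H$ that saturates all blossoms contained in $H$ and covers one vertex of every cell of $H$ except the cell of $u$. For a pair, it is empty. It restricts to a near-matching of each smaller group, at a vertex that is either $u$ or matched to the outside of that group.

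A near-matching at $u$ *selects* the lines $l$ for which $l^1$ is covered or equals $u$. Let $X(H,u)$ be the selected set. Summing the slacks gives
$$y(u)-\tilde w(X(H,u))=\text{a constant depending only on }H.\tag{3}$$
Thus the notation is justified, and $X(H,u)=X(H,u')$ if and only if $y(u)=y(u')$.

A network with a dual solution is in *normal form* if the following hold.

- **(N1)** Every group $H$ has $2|L(H)|$ designated *terminals*, each of which is a terminal of every smaller group containing it. Edges leave $H$ only at terminals. The potential $y$ is injective on the terminals, and $H$ has exactly one near-matching at each terminal.
- **(N2)** Every maximal group $H$ has a terminal $t_H$, its *tip*, and its own dummy $b_H$ outside all groups, its *bud*. The edge $t_Hb_H$ is tight, and no other edge leaves $H$ at $t_H$.

A maximal group together with its bud is a *node*. The *ports* of a node form two *sides*: the bud is one side, and the terminals other than the tip are the other. A dummy in no node is *free*. An edge leaving a node does so at a port, and its slack is $y(u)+y(v)$.

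Let $X^*$ be the union of the sets $X(H,t_H)$ over the maximal groups, and let $F$ be the set of free dummies. The near-matchings at the tips and the edges $t_Hb_H$ form a tight perfect matching of $V_{X^*}\setminus F$ that saturates all blossoms. Summing its slacks gives
$$\beta=\tilde w(X^*)-y(F).\tag{4}$$

**Lemma 2.2.** *In normal form, if $F=\varnothing$ and all $q_H$ are positive, then $\operatorname{Pf}K[V_{X^*}]\neq0$.*

*Proof.* By (4) and Lemma 2.1, every perfect matching of $V_{X^*}$ restricts to a near-matching of each maximal group $H$ at a terminal. This near-matching selects $X(H,t_H)$, so the terminal is $t_H$. Hence the perfect matching is unique, and (F1) applies. ∎

An *alternating path* $P$ starts at a vertex $g$. It repeatedly follows a tight edge to a port of a new node and crosses to a port on the other side. In each visited node it therefore uses the bud and one terminal $v\ne t_H$. Let $X_P$ be obtained from $X^*$ by replacing $X(H,t_H)$ with $X(H,v)$ in each visited node.

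By (N1) and (3), $X_P$ differs from $X^*$ in exactly the visited nodes, and it determines the ports used in them. Since $y(b_H)+y(v)=y(v)-y(t_H)$, a path from $g$ to $u$ satisfies
$$y(u)-y(g)=\tilde w(X_P)-\tilde w(X^*).\tag{5}$$

### 2.4 Operations

Call a change of $K_{uv}$ *safe* if $y(u)+y(v)\ge0$ and each of $u,v$ is a terminal of a maximal group or lies in no group. A safe change keeps the dual solution feasible. Inside a blossom with $q_H>0$, it neither creates nor destroys a tight edge. Safe changes therefore preserve (N1), except possibly inside maximal blossoms with $q_H=0$.

Each of the following operations yields an equivalent network.

**Clear$(d,g,Z)$.** Here $d$ is a dummy in no group, $dg$ is a tight edge, and $Z$ avoids $d$, $g$ and all groups containing $g$. To each neighbor $v\in Z$ of $g$, add the multiple of $d$ that deletes the edge $gv$. Equivalence follows from (F2). A changed entry joins such a vertex $v$ to a neighbor $x$ of $d$. Since $y(v)\ge-y(g)=y(d)\ge-y(x)$, the change is safe.

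**Split$(g,Z)$.** Here $Z$ avoids $g$ and all groups containing $g$. Create dummies $d$ and $b$, and move all edges between $g$ and $Z$ from $g$ to its *copy* $d$. Put $K_{gb}=1$, $K_{db}=-1$ and $y(d)=y(g)=-y(b)$. Adding $d$ to $g$ would restore the old entries and leave $b$ adjacent only to $d$, which proves equivalence.

**Swap.** Take a node whose group is a pair $\{t,u\}$, with tip $t$ and bud $b$. Replace $(K_{ux},K_{bx})$ by $(K_{bx},-K_{ux})$ for all $x\notin\{t,u,b\}$. Exchange $y(u)$ and $y(b)$, and reset $y(t)=-y(b)$. If $u\in V_X$, then $\operatorname{Pf}K[V_X]$ is preserved by (F2). If $t\in V_X$, it is preserved because $t$ must be matched to $b$. The two ports have exchanged roles, and the normal form is kept.

**Rematch$(Z)$.** Here $Z$ consists of dummies outside all groups and of one terminal from each of some maximal groups. It contains the old buds of these groups and no bud of another group. We assume that $y(Z)=0$ and that $Z$ has exactly one perfect matching.

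For each terminal $v\in Z$, with maximal group $C$, apply Split$(v,V\setminus C)$. Make $v$ the tip of $C$ and the new dummy $b$ its bud. Let $D$ be $Z$ with each terminal replaced by its copy. Then $K[D]$ is nonsingular by (F1), and we pass to the Schur complement with respect to $D$.

**Lemma 2.3.** *Rematch establishes (N2) and takes $O(|Z|\,|V|^2)$ time. If its Schur complement changes $K_{uv}$, then there are edges $ud$ and $vd'$ with distinct $d,d'\in D$ and $y(d)+y(d')\le0$. In particular, these changes are safe.*

*Proof.* A change needs edges $ud$ and $vd'$ with $(K[D]^{-1})_{dd'}\ne0$. By (F3), $d\neq d'$ and $D\setminus\{d,d'\}$ has a perfect matching. Thus $y(D\setminus\{d,d'\})\ge0=y(D)$. It follows that $y(u)+y(v)\ge-y(d)-y(d')\ge0$. No tip is adjacent to $D$, so the edges at the tips are unchanged. The time bound is that of Gaussian elimination. ∎

## 3 Algorithms

### 3.1 The Search Tree

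Start with the initial network and no blossoms. Put $y(l^0)=y(b_l)=0$ and $y(l^1)=\tilde w(l)$. For each row $i$, put $y(i)=(1+\max_l|w(l)|,\,1)$. This is a normal form with tips $l^0$, buds $b_l$ and $2r$ free dummies. The algorithm has $r$ *phases*, each of which removes two free dummies.

A phase grows a tree of alternating paths from a free dummy $\rho$. A tree node is *outer* if it is entered at its bud, and *inner* otherwise. We use the same words for its group. The *exits* are $\rho$ and, in each tree node, the ports on the side opposite to the entry. Each tree node is entered by a tight edge from an exit, its *parent*. We maintain:

- **(T)** Every inner group is a blossom, and no outer group is adjacent to its parent.

For an exit $u$, write $X_u=X_P$, where $P$ is the tree path to $u$. The sets $X_u$ are distinct, because $X_u$ determines $P$. By (5),
$$y(u)=y(\rho)+\tilde w(X_u)-\tilde w(X^*),\tag{6}$$
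so **distinct exits have distinct potentials**. A *bridge* is a tight edge between two exits that are not in the same node.

> **Algorithm 1** (one phase).
> 1. Choose a free dummy $\rho$, and let the tree consist of $\rho$.
> 2. Grow.
> 3. If an exit has a tight edge to a free dummy $s\ne\rho$, Augment and end the phase.
> 4. If there is a bridge, Shrink and then Grow again.
> 5. Make a dual step. If it is unbounded, report that there is no parity base.
> 6. If some inner blossoms have $q_H=0$, Expand them one by one and reset the tree to $\rho$.
> 7. Go to Step 2.

A *round* is one pass through Steps 2–6. We show below that every round starts in normal form with all $q_H>0$, and that only Augment changes $X^*$.

**Grow.** While an exit $g$ has a tight edge to a port of a node $(H,b_H)$ outside the tree, add that node with parent $g$. If $H$ is a pair and the port is not the bud, Swap first. If the node is entered at its bud, apply Clear$(b_H,g,H)$.

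Only entries at the node being added change, and no edge leaving a maximal group at its tip changes. Since $H$ is a pair or $q_H>0$, the normal form and (T) are kept.

**Dual step.** Decrease $y$ by $\varepsilon$ on $\rho$, on the outer groups and on the buds of inner nodes. Increase $y$ by $\varepsilon$ on the inner groups and on the buds of outer nodes. Add $2\varepsilon$ to $q_H$ for outer blossoms, and subtract $2\varepsilon$ for inner ones. Take the largest $\varepsilon$ that keeps the dual solution feasible.

The slacks inside nodes and on tree edges do not change. A slack decreases only on an edge from an exit to an exit of another node or to a vertex outside the tree. By (4), $\beta$ increases by $\varepsilon$. Hence an unbounded step shows, by Lemma 2.1 and (2), that there is no parity base.

**Lemma 3.1.** *If there is a bridge, the second coordinate of $y(\rho)$ is an even integer. If an exit has a tight edge to a free dummy $s\neq\rho$, it is an odd integer.*

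*Proof.* For a bridge $ef$, equation (6) gives
$$2y(\rho)=2\tilde w(X^*)-\tilde w(X_e)-\tilde w(X_f).\tag{7}$$
For a tight edge $us$, it gives $y(\rho)=\tilde w(X^*)-\tilde w(X_u)-y(s)$. The second coordinates of $\tilde w$ are multiples of $4$. That of $y(s)$ is still $1$, because $s$ has never been a root. ∎

### 3.2 Augmenting, Shrinking and Expanding

**Augment.** Let $us$ be the tight edge in Step 3. Apply Rematch to the set $Z$ consisting of $\rho$, $s$ and the ports on the tree path to $u$.

**Lemma 3.2.** *If there is no bridge and all $q_H>0$, then Augment is well defined and keeps the normal form. It removes $\rho$ and $s$, and replaces $X^*$ by $X_u$.*

*Proof.* The tree path and $us$ give a tight perfect matching of $Z$. Hence $y(Z)=0$, and all perfect matchings of $Z$ are tight. Half of the vertices of $Z$ are exits, and no tight edge joins two of these. So each other vertex must be matched to an exit of opposite potential, and there is only one such exit. The matching is thus unique, and Lemma 2.3 gives the rest. ∎

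In Step 3 there is no bridge, by Lemma 3.1.

**Shrink.** Let $ef$ be a bridge, and let $g$ be the last exit common to the tree paths to $e$ and $f$. The parts of these paths after $g$ form, with $ef$, a closed alternating walk from $g$ through nodes $N_1,\dots,N_m$. These nodes are distinct, with one possible exception. If both paths enter one node at its bud and leave it at different terminals, then $N_1=N_m$ and $m\ge3$.

If $m=1$, then (T) shows that $N_1=(H,b_H)$ is an inner blossom and that the bridge is $gb_H$. We enter this node at its bud instead and apply Clear$(b_H,g,H)$. This keeps the normal form, as in Grow.

If $m\geq2$, let $W$ be the union of the nodes $N_i$, and let $a$ be the first port of the walk. Do the following.

1. Apply Split$(g,W)$, and call the new dummies $t$ (the copy) and $b$.
2. Put $H=W\cup\{t\}$ and apply Clear$(t,a,V\setminus H)$.
3. Make $H$ a blossom with $q_H=0$, tip $t$ and bud $b$. Its terminals are $t$ and all ports of the $N_i$ except $a$.

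In both cases, cut the tree back to the nodes on the path to $g$, and attach $H$ as an outer node with parent $g$.

**Lemma 3.3.** *Shrink keeps the normal form, (T) and $X^*$.*

*Proof.* Let $m\ge2$. The Clear changes only entries between a neighbor of $a$ outside $H$ and a neighbor of $t$. No such entry lies inside a group, at a tip or at $g$. Afterwards, no edge leaves $H$ at $a$, and $g$ has no edge to $H$. So (N2) and (T) hold, and edges leave $H$ only at its terminals. Their number is $2|L(H)|$. It remains to prove injectivity and uniqueness in (N1).

Regard the walk as starting and ending at $t$. Let $u\neq t$ be a terminal of $H$ in $N_i$, taking $i=1$ if $u\in N_1=N_m$. Follow the walk from $t$ to $N_i$, forwards if $u$ is on the side by which the walk leaves $N_i$, and backwards otherwise. Then finish at $u$. This gives an alternating path $P_u$. Let $P_t$ be the trivial path. Note that $a$ can occur on $P_u$ only as the first port.

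*Injectivity.* Suppose $y(u)=y(u')$. By (5), $P_u$ and $P_{u'}$ use the same ports. If they are trivial or have the same direction, then $u=u'$. Suppose they have opposite directions. A backward path visits a node other than $N_1$, so the forward path does too. It therefore uses the first two ports of the walk in $N_1$. But a backward path avoids $a$ if $N_1\ne N_m$, and it uses a different terminal of $N_1$ if $N_1=N_m$. This is a contradiction.

*Existence.* Take the edges of $P_u$ and, in each visited group, the near-matching at the terminal used. In every other $N_i$, take the near-matching at the tip and the edge from the tip to the bud. This is a near-matching of $H$ at $u$. Taking $u=t$ shows that $X^*$ is unchanged.

*Uniqueness.* By (3), any near-matching of $H$ at $u$ selects the same lines as this one. So it restricts to the same near-matching in the group of each $N_i$, and it matches the tips of the unvisited nodes to their buds. What remains is a tight perfect matching of the vertices of $P_u$ other than $u$.

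Consider an edge $vv'$ of $P_u$ other than the first. Both ends are terminals of $H$ other than $t$, so $y(v)=-y(v')\ne-y(t)$, and likewise $y(v')\neq -y(t)$. Hence $t$ must be matched to the first port. The remaining vertices are terminals of $H$. They have distinct potentials, so each has only one possible partner. ∎

**Lemma 3.4.** *After Step 4 there is no bridge, and the dual step has $\varepsilon>0$.*

*Proof.* Suppose that $ef$ was shrunk and that $e'f'$ is a bridge after the second Grow. Neither $y(\rho)$ nor $X^*$ has changed. Thus (7) and (1) give
$$X_{e'}\triangle X_{f'}=X_e\triangle X_f\subseteq L(H).$$
Let the node of $e'$ be at least as deep in the tree as that of $f'$. The tree path to $f'$ avoids it, so $X_{e'}$ and $X_{f'}$ differ there. Hence $e'\in H$. Now $X_{f'}$ agrees with $X^*$ on $L(H)$ and with $X_{e'}$ elsewhere, which means $X_{f'}=X_g$. So $f'=g$, contradicting (T).

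By Step 3 and Lemma 3.1, no exit has a tight edge to a free dummy other than $\rho$. The tree is fully grown, and inner blossoms have $q_H>0$. Therefore $\varepsilon>0$. ∎

In particular, a new blossom receives a positive $q_H$ before any other blossom is created or expanded.

**Expand.** Let $H$ be inner with $q_H=0$. Its near-matching at $t_H$ restricts to a near-matching of each maximal proper subgroup at some terminal. Let $Z$ consist of these terminals, the dummies of $H$ in no smaller group, and $b_H$. Delete $H$ from the family of blossoms and apply Rematch$(Z)$.

**Lemma 3.5.** *Step 6 is well defined and keeps $X^*$. It ends in normal form with all $q_H>0$.*

*Proof.* The near-matching at $t_H$ and the edge $t_Hb_H$ induce a tight perfect matching of $Z$. Since $q_H=0$, we get $y(Z)=0$, and all perfect matchings of $Z$ are tight. Any of them matches $b_H$ to a terminal of $H$ with potential $y(t_H)$, that is, to $t_H$. Its other edges extend to a near-matching of $H$ at $t_H$, which is unique. So Rematch applies, and the new tips select the same lines.

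It remains to protect (N1) in other inner blossoms with $q=0$. After the dual step, every edge between two different inner groups has positive slack. Suppose that expanding $H$ changes $K_{uv}$, where $u$ and $v$ lie in inner groups other than $H$. One of the dummies $d,d'$ in Lemma 2.3 is not $b_H$, so it is a vertex of $H$ or a copy of one. Its edge to $u$ or $v$ has positive slack, whence $y(u)+y(v)>0$. Thus no tight edge inside or between the remaining inner groups is created or destroyed. The same argument then applies to the next expansion. ∎

### 3.3 Running Time

Every blossom contains at least two maximal proper subgroups, so there are always fewer than $n$ blossoms. Besides the free dummies, there is one dummy for each group and one more for each blossom. Hence $|V|=O(n)$.

For a dual step, let $\mathcal X$ be the family of the sets $X_u$ over all exits $u$. It has at most $2n+1$ members.

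**Lemma 3.6.** *Within a phase, $\mathcal X$ loses no member from one dual step to the next.*

*Proof.* Let $u$ be an exit in the first of the two steps. Halfway through that step, there is no bridge and all $q_H$ are positive. Form an auxiliary network by deleting the free dummies other than $\rho$ and adding a free dummy $p$. Its only edge is $pu$, and $y(p)=-y(u)$. Augmenting along $pu$ would leave no free dummy. So $\operatorname{Pf}K[V_{X_u}]\ne0$ in this network, by Lemmas 3.2 and 2.2.

Instead of augmenting, let the algorithm continue and carry $p$ along. Raise $y(p)$ during the rest of the dual step so that $pu$ stays tight. Then apply each operation to $p$ as to any other free dummy. The auxiliary network stays equivalent and in normal form. By (4) and (6), it keeps $\beta=\tilde w(X_u)$.

Suppose that $p$ has no tight edge to an exit when the next dual step starts. A short dual step with $y(p)$ fixed then raises $\beta$ above $\tilde w(X_u)$, contradicting Lemma 2.1. Hence some exit $u'$ has $y(u')=-y(p)$, and (6) gives $X_{u'}=X_u$. ∎

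**Lemma 3.7.** *A phase takes $O(n^3)$ time.*

*Proof.* Consider the sets $X\cap L(H)$, $X\in\mathcal X$, for a maximal blossom $H$. If $H$ is outer, there are at least three of them, since $H$ has at least four terminals. Otherwise there are at most two. By Lemma 3.6, a blossom that is outer in one dual step is never inner in a later dual step of the phase.

A new blossom is outer in the dual step that follows its creation. So only blossoms present at the start of the phase are expanded. The phase therefore has fewer than $n$ expansions and fewer than $n$ creations.

Consider a round, neither the first nor the last, that creates no blossom and does not directly follow an expansion. It continues the tree of the preceding dual step, which stopped because an edge became tight. If the round finds no bridge, the tree has grown. If it finds one, then $m=1$, and a blossom that was not outer becomes outer. In both cases $\mathcal X$ gains a member. Hence there are $O(n)$ rounds.

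Grow scans each exit once and spends $O(n|H|)$ time on each added group $H$. So Grow, Shrink and the dual step each take $O(n^2)$ time. We store the walk with each blossom, which gives the set $Z$ for its expansion in $O(n)$ time. The sets $Z$ of all expansions and of the augmentation have total size $O(n)$. By Lemma 2.3, they cost $O(n^3)$ time. ∎

### 3.4 Counting

Suppose that all $r$ phases are completed. By (2), (4) and Lemmas 2.1 and 2.2, $X^*$ is a parity base with $\tilde w(X^*)=\beta$, and it has minimum weight. So far we have not assumed that $(A,L)$ is Pfaffian.

Now keep only the first coordinates of $y$ and $q$, and discard the blossoms whose value becomes zero. The result is a dual solution for $w$ with $\beta=w(X^*)$. From here on, tight edges and near-matchings refer to this solution. By Lemma 2.1,
$$\Sigma:=\sum_{X:\,w(X)=w(X^*)}\operatorname{Pf}K[V_X]$$
is the sum of the Pfaffian terms of all tight perfect matchings of the sets $V_X$ that saturate every blossom.

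Reorder the cells so that every blossom is an interval. Obtain $K^\circ$ from $K$ by keeping only the tight edges. For a cell $C$, let $x_C\in\mathbb K^V$ be its indicator vector.

Let $H$ be a blossom or $V$. Let $C_1,\dots,C_k$ be, in order, the maximal blossoms and cells properly contained in $H$. Define the skew-symmetric matrix $S_H$ and, for a blossom $H$, the vector $x_H$ by
$$S_H=\bigl(x_{C_i}^\top K^\circ x_{C_j}\bigr)_{i,j},\qquad x_H=\sum_{i=1}^k(-1)^{i-1}\operatorname{Pf}S_H^{(i)}\;x_{C_i}.$$
Here $S_H^{(i)}$ is $S_H$ without its $i$th row and column.

**Lemma 3.8.** *We have $\Sigma=\operatorname{Pf}S_V$, and this value is computable in $O(n^3)$ time.*

*Proof.* Give a near-matching at $u$ the sign of the permutation that lists $u$ first and then its edges. Its *term* is this sign times the product of its entries. We show by induction that the $u$th entry of $x_H$ is the sum of the terms of the near-matchings of $H$ at $u$.

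Such a near-matching consists of near-matchings of $C_1,\dots,C_k$ at vertices $u_1,\dots,u_k$, together with a tight matching that covers all the $u_j$ except $u_i=u$. The $C_j$ are intervals, and moving an edge within a list does not affect the sign. So the sign is the product of the signs of these parts and $(-1)^{i-1}$. Summing over all choices gives the formula for $x_H$. For $H=V$, all the $u_j$ are covered, and the same expansion gives $\Sigma=\operatorname{Pf}S_V$.

Each entry of $K^\circ$ contributes to one matrix $S_H$. The vector $\bigl((-1)^{i-1}\operatorname{Pf}S_H^{(i)}\bigr)_i$ is zero if $\operatorname{rank}S_H<k-1$, and it spans the kernel of $S_H$ otherwise. One kernel vector and one Pfaffian thus determine it in $O(k^3)$ time. The values of $k$ sum to $O(n)$. ∎

*Proof of Theorem 1.1.* Run the $r$ phases, which takes $O(n^3r)$ time by Lemma 3.7. If a dual step is unbounded, return $0$. Otherwise the final network is equivalent to the initial one, so (2) gives
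$$\frac{\operatorname{Pf}S_V}{\operatorname{Pf}K[V_{X^*}]}=\sum_B\frac{\det A[B]}{\det A[X^*]},$$
where $B$ ranges over the minimum-weight parity bases. For a Pfaffian parity, every summand is $1$. We compute the left-hand side by Lemma 3.8 and return it. ∎

For the rational field, we reduce to finite fields as in [6, 7].

*Proof of Theorem 1.2.* Clear denominators, so that the entries of $A$ are integers of absolute value at most $\gamma\geq1$. Put $h=(2r)!\,\gamma^{2r}$. Run the algorithm over $\mathrm{GF}(p)$ for each of the first $n+1+\lceil\log_2h\rceil$ primes $p$. These primes are polynomially bounded. If $(A,L)$ has no parity base, every run reports this.

Otherwise, let $c\neq0$ be the common value of $\det A[B]$, so that $|c|\le h$. If $p$ divides $c$, the run reports that there is no parity base. If $p$ does not divide $c$, the reduction modulo $p$ is a Pfaffian parity with the same parity bases, and the run returns the desired number modulo $p$.

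At least $n+1$ of the primes are of the second kind, and the desired number is at most $2^n$. The Chinese remainder theorem therefore recovers it. Each of the $O(nr)$ dual steps lengthens the dual variables by $O(1)$ bits. So for rational weights, their arithmetic also has polynomial bit complexity. ∎
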